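\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\Hyp}{\operatorname{HD_{hyp}}}
\newcommand{\la}{\lambda}

\begin{document}

\title{Feigenbaum polynomials of convergence type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 37F35; Secondary 37F10, 37F25.}

\begin{abstract}
We construct quadratic polynomials whose Poincar\'e series converges at its critical exponent $\delta<2$. Their $\delta$-conformal measure is not recurrent, which answers a question of Mayer and Urba\'nski. The examples are Feigenbaum polynomials with stationary combinatorics, and they accumulate at every boundary point of the Mandelbrot set. Each of their Julia sets has exactly the Hausdorff dimension of the Julia set of the corresponding renormalization fixed point.
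\end{abstract}

\maketitle

\section{Introduction}

Sullivan \cite{Su83} proved that the Julia set of every rational function carries a conformal measure. The least possible exponent of such a measure is the hyperbolic dimension \cite{DU91,Prz93}. A basic question is whether a conformal measure of this minimal exponent is \emph{recurrent} (or conservative), that is, whether it satisfies the conclusion of Poincar\'e's recurrence theorem. This is so for hyperbolic maps, for maps without recurrent critical points \cite{Ur94}, and under summability conditions on the critical orbits \cite{GS09}.

As for Kleinian groups, the question is governed by the Poincar\'e series
\[
\Xi_t(f,w)=\sum_{n\ge0}\ \sum_{f^n(z)=w}|(f^n)'(z)|^{-t},
\]
where $w$ lies outside the postcritical set. Let $\delta(f)$ be its exponent of convergence. We say that $f$ is of \emph{convergence type} if the series converges for $t=\delta(f)$.

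Avila and Lyubich \cite[Theorem E]{AL08} found the first non-recurrent conformal measures of minimal exponent $\delta<2$. Their examples are quadratic-like maps, such as fixed points of the renormalization operator $R$. They show that $Rf$ is of convergence type whenever the hyperbolic dimension does not drop from $f$ to $Rf$. This argument needs a level of dynamics above the map under study, and so it does not apply to the polynomial at the top of the hierarchy. Mayer and Zdunik \cite{MZ21} later gave transcendental entire examples. In their survey \cite{MU21}, Mayer and Urba\'nski record as open whether a polynomial, or even a rational function, can have minimal exponent $\delta<2$ and a non-recurrent $\delta$-conformal measure. We show that this already happens in the quadratic family, and with bounded combinatorics.

\begin{thm}\label{main}
Every Misiurewicz parameter $c_0$ is a limit of parameters $c$ such that $f(z)=z^2+c$ is a Feigenbaum polynomial with stationary combinatorics, $\delta(f)<2$, and $f$ is of convergence type. If $c_0=-2$, these parameters can be taken real.
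\end{thm}

Since Misiurewicz parameters are dense in the boundary of the Mandelbrot set, the examples accumulate at every point of this boundary.

The proof compares $f$ with the fixed point $f_*=\lim R^nf$. Let $s$ be the scaling factor of the renormalization, which is small in our examples. Then $f$ and $f_*$ differ by $O(s)$. We show that, up to powers of $\log(1/s)$, the Poincar\'e series of $f_*$ at its critical exponent $\delta$ is at most $s^{-\delta/2}$ (Sections \ref{s4} and \ref{s5}). This is a quantitative form of the recursive estimates of \cite{AL08,AL06}. Essentially the same quantity bounds the resolvent of an induced transfer operator. Because $\delta<2$, the product $s\cdot s^{-\delta/2}$ is small, and convergence passes from $f_*$ to $f$ (Section \ref{s6}). As in \cite{MZ21}, the two series are compared by pairing preimages. Here, however, errors accumulate over infinitely many renormalization levels. We control them by Cauchy estimates on the stable manifold of $f_*$, which is constructed in Section \ref{s3}.

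The answer to the question of Mayer and Urba\'nski follows.

\begin{thm}\label{meas}
Let $f$ be one of the polynomials constructed for Theorem \ref{main}. Its conformal measure of minimal exponent $\delta(f)<2$ is not recurrent, and almost every orbit converges to the postcritical Cantor set. No conformal measure of $f$, of any exponent, gives positive mass to the radial Julia set.
\end{thm}

We also obtain an exact universality statement. By \cite{AL08}, the Hausdorff dimension of the Julia set has supremum $2$ on every hybrid class of Feigenbaum maps, and for stationary combinatorics it is minimal at the fixed point. In our examples the polynomial itself attains the minimum.

\begin{thm}\label{dim}
Let $f$ be one of the polynomials constructed for Theorem \ref{main}, and let $f_*=\lim R^nf$. Then
\[
\HD J(f)=\HD J(R^nf)=\HD J(f_*)=\delta(f)\quad\text{for all }n\ge1 .
\]
No quadratic-like map hybrid equivalent to $f$ has a Julia set of smaller dimension.
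\end{thm}

In fact the dimension is constant on a whole neighborhood of $f$ in the stable manifold (Theorem \ref{ball} and Section \ref{s7}). The method needs $s$ to be small, and it does not decide the period doubling case.

\section{Preliminaries}

We write $\D(z,a)$ for the open disk with center $z$ and radius $a$, and $\D_a=\D(0,a)$.

\subsection{Feigenbaum maps}
For quadratic-like maps and renormalization see \cite{DH85,McM94}. A \emph{Feigenbaum map} is a quadratic-like map which is infinitely renormalizable of bounded type and has a priori bounds. We do not require the period of the operator $R$ to be minimal, so that stationary combinatorics includes what is called periodic in \cite{AL08}.

The postcritical set $\cO$ of a Feigenbaum map $g$ is a minimal Cantor set containing the critical point $0$. By Koebe's theorem, convergence of $\Xi_t(g,w)$ does not depend on $w\notin\cO$. A probability measure $\nu$ on $J(g)$ is \emph{$t$-conformal} if $\nu(g(Y))=\int_Y|g'|^t\,d\nu$ whenever $g$ is injective on the Borel set $Y$. The \emph{hyperbolic dimension} $\Hyp(g)$ is the supremum of the Hausdorff dimensions of the compact invariant expanding sets.

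\begin{thm}[{\cite[Theorems C and E]{AL08}}]\label{AL}
Let $g$ be a Feigenbaum map. Then $\delta(g)=\Hyp(g)$. A $t$-conformal measure exists if and only if $t\ge\delta(g)$, and it is then unique. If $J(g)$ has zero area, then $\HD J(g)=\delta(g)$.
\end{thm}

We also use the following standard facts.
\begin{enumerate}
\item[(F1)] $\Hyp$ is lower semicontinuous \cite{Sh98}, and $\Hyp(g)\ge\Hyp(Rg)$.
\item[(F2)] If $g$ is hybrid equivalent to a fixed point $f_*$ of $R$, then $R^ng\to f_*$ after rescaling \cite[Chapter 9]{McM96}.
\item[(F3)] For Lebesgue almost every $z\in J(g)$, the orbit of $z$ converges to $\cO$ \cite[Theorem 3.9]{McM94}.
\end{enumerate}

\subsection{Perturbations of a Misiurewicz polynomial}\label{pert}
Fix $P(z)=z^2+c_0$ with strictly preperiodic critical point. Thus, for some $l\ge2$, the point $\alpha_0=P^l(0)$ is repelling periodic. Let $q$ be its period and $\mu_0$ its multiplier.

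Let $X$ be the Banach space of bounded even holomorphic functions $u$ on $\D_{10}$ with $u(0)=0$, with the supremum norm. Put
\[
g_{c,u}(z)=z^2+c+u(z).
\]
For $(c,u)$ near $(c_0,0)$, the map $g=g_{c,u}:g^{-1}(\D_{50})\to\D_{50}$ is quadratic-like. Its domain lies in $\D_8$ and its filled Julia set in $\D_3$. Moreover $|g(z)-c|\asymp|z|^2$ and $|g'(z)|\asymp|z|$ on $\D_8$.

Choose a small disk $\Delta$ centered at $\alpha_0$ such that two inverse branches are defined on a larger concentric disk: the branch $\omega$ of $P^{-q}$ which fixes $\alpha_0$ and contracts both disks, and the branch $\kappa$ of $P^{-(l-1)}$ with $\kappa(\alpha_0)=c_0$. Since $0\in J(P)$, some point of $\Delta$ is mapped to $0$ by an iterate $P^m$. Since $0$ is not periodic, there is a corresponding branch $\chi$ of $P^{-m}$ near $0$. If $c_0=-2$, we take $\chi(0)$ real.

If $\Delta$ and then $r_0\in(0,1)$ are small enough, then $\chi(\overline\D_{r_0})\subset\Delta$, and the sets
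\begin{equation}\label{sets}
P^i(\kappa(\overline\Delta))\ \ (0\le i<l),\quad P^i(\omega(\overline\Delta))\ \ (0\le i\le q),\quad P^i(\chi(\overline\D_{r_0}))\ \ (0\le i<m)
\end{equation}
lie in $\D_3\setminus\overline\D_{r_0}$. We fix $r=r_0/1000$.

All of this persists for $g=g_{c,u}$ near $P$. We obtain $\alpha_g,\mu_g,\omega_g,\kappa_g,\chi_g$, which depend holomorphically on $(c,u)$. By the transversality theorem of Douady and Hubbard \cite[Chapter V]{DH85}, the function
\[
\mathcal E(c,u)=c-\kappa_g(\alpha_g)
\]
satisfies $\mathcal E(c_0,0)=0$ and $\partial_c\mathcal E(c_0,0)\ne0$.

\subsection{Orbits that avoid the critical point}
For $x\in\D_{50}$, let $\Lambda_t(g,x)$ be the part of $\Xi_t(g,x)$ coming from those $y\in g^{-n}(x)$, $n\ge0$, with $g^i(y)\notin\D_{r/2}$ for $0\le i<n$.

\begin{lem}\label{avoid}
There are $t_1\in(0,\Hyp(P))$ and $C>0$ such that $\Lambda_t(g,x)\le C$ for all $t\in[t_1,2]$, all $x\in\D_{50}$, and all $g=g_{c,u}$ close enough to $P$.
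\end{lem}

\begin{proof}
Let $h=\Hyp(P)$ and let $\nu$ be an $h$-conformal measure of $P$. It is positive on relatively open subsets of $J(P)$. As $P$ is subhyperbolic, there is $\varrho>0$ such that, for $\xi\in J(P)$, the components of $P^{-n}(\D(\xi,2\varrho))$ have diameter less than $r/8$, and these diameters tend to $0$ uniformly as $n\to\infty$.

Let $Y_n$ be the set of $z\in J(P)$ with $P^i(z)\notin\D_{r/8}$ for $0\le i<n$. The set $Y=\bigcap Y_n$ is closed, forward invariant and omits $0$, so it is nowhere dense in $J(P)$. Each of its points has arbitrarily small neighborhoods that are mapped with bounded distortion onto disks of radius $\varrho$ centered in $J(P)$. Hence $Y$ has no $\nu$-density point, and $\nu(Y_n)\to\nu(Y)=0$.

Let $S_n(x)=\sum|(P^n)'(y)|^{-h}$, summed over the $y\in P^{-n}(x)$ with $P^i(y)\notin\D_{r/4}$ for $0\le i<n$. Suppose that $x\in\D(\xi,\varrho)$ with $\xi\in J(P)$. The corresponding pullbacks of $\D(\xi,2\varrho)$ are univalent and disjoint, and they meet $J(P)$ only in $Y_n$. Therefore $S_n(x)\le C\nu(Y_n)$. A bounded number of backward steps brings all of $\overline\D_{50}$ within distance $\varrho$ of $J(P)$. Thus $S_{n_1}<1/4$ on $\overline\D_{50}$ for some $n_1$.

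By continuity, the terms of $\Lambda_t(g,x)$ with $n=n_1$ add up to less than $1/2$ for $g$ near $P$ and $t=t_1$ slightly below $h$. The same then holds for $t\ge t_1$, because each term is less than $1$. Cutting orbits into blocks of length $n_1$ proves the lemma.
\end{proof}

From now on $k$ is a large integer, and
\[
s=|\mu_0|^{-k},\qquad p=l+kq+m .
\]
The letter $C$ and the constants implicit in $\preceq$, $\asymp$ and $O(\cdot)$ depend only on the choices made in this section. They do not depend on $k$ or on $t\in[t_1,2]$, and $C$ may change from line to line. All statements are asserted for $k$ sufficiently large. Note that $k^Cs^\varepsilon\to0$ for every fixed $\varepsilon>0$.

\section{The fixed point and its stable manifold}\label{s3}

Small copies of the Mandelbrot set near $c_0$ were studied in \cite{DH85,EE85}, and fixed points of large period in \cite{EEW84}. The following version of these constructions records the estimates that we need. Let
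\[
\cU_1=\{u\in X:\|u\|<1/k\}.
\]

\begin{prop}\label{ren}
There are holomorphic maps $\gamma,\la:\cU_1\to\C$ and $\cR:\cU_1\to\cU_1$ such that, with $g_u=g_{\gamma(u),u}$ and $\la=\la(u)$, the following hold.
\begin{enumerate}
\item[(a)] $|\gamma(u)-c_0|\preceq1/k$, $|\la|\asymp s$ and $\|\cR u\|\preceq s$. For $g=g_u$ we have $|\gamma(u)-\kappa_g(\alpha_g)|\preceq s$.
\item[(b)] There is a topological disk $W_u\subset\D_{C\sqrt s}$ such that $F_u=g_u^p:W_u\to\D_{r_0}$ is quadratic-like with connected Julia set. Moreover $g_u^i(W_u)\cap\D_{r_0}=\emptyset$ for $0<i<p$, and $F_u^{-1}(\D_{r/2})\supset\D_{\sqrt s/C}$.
\item[(c)] $\la^{-1}F_u(\la z)=g_{\cR u}(z)$ for $z\in\D_{10}$.
\item[(d)] If $|z|\ge4|\la|$ and $F_u(z)\in\D_{4r}$, then
\[
|F_u(z)/\la|\ge|z/\la|^{3/2},\qquad |F_u(z)|\asymp|z|^2/s,\qquad |F_u'(z)|\asymp|F_u(z)|/|z| .
\]
\item[(e)] $\cR$ has a fixed point $u_*$, and $\|\cR u-u_*\|\preceq ks\|u-u_*\|$ for $\|u\|\le1/(2k)$.
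\end{enumerate}
If $c_0=-2$, then $\gamma(0)$ is real.
\end{prop}

\begin{proof}
Let $g=g_{c,u}$ with $u\in\cU_1$ and $|c-c_0|\le C_1/k$, where $C_1$ is a large constant. Then $|\mu_g|^{-k}\asymp s$. The map
\[
\Psi=\kappa_g\circ\omega_g^k\circ\chi_g:\D_{r_0}\to\C
\]
is a branch of $g^{-(p-1)}$. By Koebe's theorem, $\sigma=\Psi'(0)$ satisfies $|\sigma|\asymp s$, and $|\Psi-\kappa_g(\alpha_g)|\preceq s$ on $\D_{r_0}$. Put $\la=\sigma/(1+u''(0)/2)$.

For $c'\in\D(c_0,1)$ consider the equation $c=\Psi(\la c')$. It has the form $\mathcal E(c,u)=O(s)$. If $C_1$ is large, transversality and Rouch\'e's theorem give a unique solution $c=\Gamma(u,c')$ with $|c-c_0|<C_1/k$. It is holomorphic in $(u,c')$.

For this $c$, let $W=g^{-1}(\Psi(\D_{r_0}))$. Then $W\subset\D_{C\sqrt s}$, and $F=g^p=\Psi^{-1}\circ g:W\to\D_{r_0}$ is quadratic-like with $F(0)=\la c'$. The disjointness in (b) follows from \eqref{sets}, and the last inclusion in (b) from Koebe's $1/4$-theorem. For $z\in W$,
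\begin{equation}\label{basic}
\Psi(F(z))-\Psi(F(0))=g(z)-c=\sigma\la^{-1}z^2(1+O(s)).
\end{equation}
We have $|\Psi'/\sigma-1|\le1/20$ on $\D_{4r}$. So if $F(z)\in\D_{4r}$, then $|F(z)-F(0)|$ lies between $0.9|z|^2/|\la|$ and $1.1|z|^2/|\la|$, and $|F'(z)|\asymp|z|/s$. Since $|F(0)|<3|\la|$, this gives (d). If $|z|<10|\la|$, then $F(z)=O(s)$, and $\Psi'/\sigma=1+O(s)$ on $\D_{Cs}$. Hence \eqref{basic} yields
\[
\la^{-1}F(\la z)=z^2+c'+\Theta(u,c')(z),\qquad z\in\D_{10},
\]
where $\Theta(u,c')\in X$ is holomorphic in $(u,c')$ and has norm $O(s)$.

Let $K=\overline{\D(c_0,1/5)}$. By Cauchy's estimate, every holomorphic map $\D(c_0,1)\to K$ is a $\frac14$-contraction of $K$. Given a holomorphic $\gamma:\cU_1\to K$, the map $c'\mapsto\gamma(\Theta(u,c'))$ therefore has a unique fixed point $c'_\gamma(u)$. It is holomorphic in $u$, and $|c'_\gamma-c'_{\tilde\gamma}|\le\frac43\sup|\gamma-\tilde\gamma|$. Thus $\gamma\mapsto\Gamma(\cdot,c'_\gamma(\cdot))$ is a $\frac13$-contraction in the supremum metric. Let $\gamma$ be its fixed point and put $\cR u=\Theta(u,c'_\gamma(u))$. Then $\gamma(\cR u)=c'_\gamma(u)$, which gives (a) and (c).

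If the critical orbit of $g_{\cR u}$ is defined for $n$ steps, then that of $g_u$ is defined for $pn$ steps. By induction, no $g_u$ has an escaping critical point. This completes (b).

Since $\|\cR\|\preceq s$ on $\cU_1$, Cauchy's estimate shows that $\cR$ has Lipschitz constant $O(ks)$ on the ball of radius $1/(2k)$. This gives (e). For $c_0=-2$ the construction commutes with complex conjugation, so $\gamma(0)$ is real by uniqueness.
\end{proof}

Thus every $g_u$ is a Feigenbaum map with stationary combinatorics, $Rg_u=g_{\cR u}$, and $g_{u_*}$ is a fixed point of $R$. The map $g_0$ is a restriction of the polynomial $z^2+\gamma(0)$. The critical point never escapes in this holomorphic family, so the family is stable: all $g_u$ are quasiconformally conjugate near their Julia sets \cite{MSS83,DH85}.

We use the base point $20$ and write
\[
Z_t(u)=\Xi_t(g_u,20),\qquad Z^N_t(u)=\sum_{n=0}^N\ \sum_{g_u^n(z)=20}|(g_u^n)'(z)|^{-t}.
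\]
The postcritical sets lie in $\D_3$. So replacing $20$ by any $w$ with $4\le|w|\le42$ changes these sums by a bounded factor. The iterated preimages of $\D(20,1)$ are pairwise disjoint, and comparing areas gives
\begin{equation}\label{Z2}
Z_2(u)\preceq1 .
\end{equation}

\section{Estimating the transfer operator}\label{s4}

From here on $g,F,W,\la$ without further indication refer to $u=u_*$, and $t\in[t_1,2]$.

\subsection{A nice domain}

\begin{lem}\label{pull}
Let $n\ge1$, $g^n(z)\in\D_{r_0}$, and $g^i(z)\notin W$ for $0<i<n$. Let $W'$ be the component of $g^{-n}(\D_{r_0})$ containing $z$. Then either $n=p$ and $W'=W$, or $W'=\varphi(\D_{r_0})$ for a univalent branch $\varphi$ of $g^{-n}$ which omits all the points $F^j(0)$, $j\ge0$.
\end{lem}

\begin{proof}
The critical orbit is in $\D_{r_0}$ only at times divisible by $p$. Suppose that $g^i(W')$ contains a point $F^j(0)$, where $0\le i<n$. Then $n-i=j'p$ for some $j'\ge1$, and $g^i(W')=F^{-j'}(\D_{r_0})\subset W$. The hypothesis forces first $i=0$ and then $j'=1$. If there is no such $i$, the second alternative holds.
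\end{proof}

A branch $\varphi$ as in the lemma omits $0$, so $|\varphi'/\varphi|\le4/(r_0-4r)$ on $\D_{4r}$. By the choice of $r$,
\begin{equation}\label{small}
\varphi(\D_{4r})\cap\D_{2r}\ne\emptyset\quad\Longrightarrow\quad\operatorname{diam}\varphi(\D_{4r})<r/2 .
\end{equation}

Following Rivera-Letelier \cite{RL07}, let $V$ be the component of $\bigcup_{n\ge0}g^{-n}(\D_r)$ which contains $0$. The image of $V$ under any inverse branch of an iterate is either contained in $V$ or disjoint from $V$.

\begin{lem}
$W\subset\D_r\subset V\subset\D_{2r}$.
\end{lem}

\begin{proof}
Only the last inclusion needs proof. Let $V_N$ be the component of $\bigcup_{n\le N}g^{-n}(\D_r)$ containing $0$, and assume that $V_{N-1}\subset\D_{2r}$. Join a point of $V_N\setminus\D_r$ to $\partial\D_r$ by a path $\beta\subset V_N\setminus\D_r$. Let $j\ge1$ be the first time at which $g^j(\beta)$ meets $\D_r$. Then $g^j(\beta)\subset V_{N-1}\subset\D_{2r}$. Lemma \ref{pull} and \eqref{small} give $\operatorname{diam}\beta<r/2$. Hence $V_N\subset\D_{2r}$.
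\end{proof}

\subsection{The induced operator}
Let $V^+=V\cup\{20\}$. For $x\in V^+$, let $E(x)$ be the set of $\zeta\in V\setminus F^{-1}(V)$ whose orbit makes its first return to $V^+$ at $x$. Put
\[
A(x)=\bigcup_{j\ge0}F^{-j}(E(x))\subset V .
\]
Thus the orbit of $z\in A(x)$ makes some number of returns to $V$ by the central branch $F$, and then one non-central return, which lands at $x$. Let $n(z)$ be the total time this takes, and $\pi_z=|(g^{n(z)})'(z)|^{-t}$. Define
\[
L\psi(x)=\sum_{z\in A(x)}\pi_z\psi(z),\qquad B\psi(x)=\sum_{\zeta\in E(x)}\pi_\zeta\psi(\zeta),\qquad H=L-B .
\]

By Lemma \ref{pull} and the property of $V$ noted above, for $x\in V$ we have $E(x)=\{\varphi(x):\varphi\in\Phi\}$. Here $\Phi$ is a family of univalent branches on $\D_{r_0}$ which does not depend on $x$. These branches omit the critical orbit of $F$, and they map $\D_{4r}$ into $\D_{3r}$ by \eqref{small}. So all branches of $F^{-j}\circ\varphi$, and all their compositions, are univalent on $\D_{4r}$. Koebe's theorem gives, for $x,x'\in V$,
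\begin{equation}\label{harnack}
\sum_{n\ge0}L^n\one(x)\asymp\sum_{n\ge0}L^n\one(x'),\qquad\sum_{n\ge0}B^n\one(x)\asymp\sum_{n\ge0}B^n\one(x').
\end{equation}

Let $T=\bigcup_{n\ge0}g^{-n}(20)$ and $T^+=T\cap V^+$. We let the operators act on bounded functions on $T^+$, with the supremum norm, and put
\[
G=\Big\|\sum_{n\ge0}L^n\one\Big\|,\qquad G_0=\Big\|\sum_{n\ge0}B^n\one\Big\|\le G .
\]

\subsection{Moving the preimages}
The critical orbit of $g_u$ never hits $20$. Hence each $z\in T$ continues to a holomorphic function $z(u)$ on $\cU_1$, and $z\mapsto z(u)$ is a bijection onto $\bigcup_n g_u^{-n}(20)$ which respects the dynamics. Let
\[
\cU_2=\{u:\|u-u_*\|<k^{-2}\}.
\]
Since $|z(u)|\le20$, the Schwarz lemma gives
\begin{equation}\label{move}
|z(u)-z|\preceq1/k,\quad\text{and so}\quad|z(u)-z|<r/2,\qquad z\in T,\ u\in\cU_2 .
\end{equation}
For $x\in T\cap V$, the two $F_u$-preimages of $x(u)\in\D_{3r}$ depend continuously on $u\in\cU_2$. Therefore
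\begin{equation}\label{central}
F_u^{-1}(x(u))=\{z(u):z\in F^{-1}(x)\}.
\end{equation}
For $x\in T^+$ and $z\in A(x)$, put $\pi_z(u)=|(g_u^{n(z)})'(z(u))|^{-t}$. The sets $E(x)$ and $A(x)$ are always those defined at $u_*$. Only the weights vary with $u$.

\begin{lem}\label{shallow}
Let $x\in T^+$ and $u\in\cU_2$. Then $|\zeta(u)|\succeq\sqrt s$ for all $\zeta\in E(x)$, and
\[
\sum_{\zeta\in E(x)}\pi_\zeta(u)\preceq1,\qquad\sum_{\zeta\in E(x)}\pi_\zeta(u)\,|\zeta(u)|^{-t}\preceq k .
\]
\end{lem}

\begin{proof}
If $\zeta(u)\in F_u^{-1}(\D_{r/2})$, then \eqref{move} and \eqref{central} give $\zeta\in F^{-1}(V)$, which is excluded. So Proposition \ref{ren}(b) gives the first claim. As $\zeta(u)\in\D_{3r}$, the points $\zeta(u)$ lie in $O(k)$ dyadic annuli $\{a/2<|\zeta|\le a\}$ with $\sqrt s\preceq a\le3r$. It suffices to prove that each annulus has total weight $O(a^t)$.

Let $\zeta(u)$ be in this annulus and let $y=g_u(\zeta(u))$. By \eqref{move}, the orbit of $y$ avoids $\D_{r/2}$ until it reaches $x(u)\in\D_{3r}\cup\{20\}$. If $a$ is bounded below by a constant, the claim follows at once from Lemma \ref{avoid}. So assume that $a$ is small, and let $\alpha,\mu,\kappa,\omega$ refer to $g_u$.

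By Proposition \ref{ren}(a), $|y-\kappa(\alpha)|\preceq a^2+s\preceq a^2$. Hence there is $j\ge0$, depending only on $a$ and $u$, such that $|\mu|^{-j}\asymp a^2$ and all these points $y$ lie in $\kappa\circ\omega^j(\Delta)$. Put $i=l-1+jq$. By \eqref{sets}, the orbit of $y$ does not reach $x(u)$ during its first $i$ steps, and
\[
|(g_u^{i+1})'(\zeta(u))|\asymp a\cdot a^{-2}.
\]
The map $\zeta\mapsto g_u^i(y)$ is at most two-to-one on the points under consideration. Their total weight is therefore $\preceq a^t\Lambda_t(g_u,x(u))\preceq a^t$.
\end{proof}

\subsection{The central branches}
Fix $x\in T^+$ and $\zeta\in E(x)$, and consider the points $z\in\bigcup_{j\ge0}F^{-j}(\zeta)$. Call $z$ \emph{outer} if $|z|\ge40|\la|$, and \emph{inner} otherwise. The point $\zeta$ is outer. By Proposition \ref{ren}(c), preimages of inner points are inner.

A \emph{gate} is an inner point $y$ such that $F(y)$ is outer. It satisfies $6|\la|\le|y|<40|\la|$, again by (c). By Proposition \ref{ren}(d), every backward orbit of $\zeta$ reaches a gate after $O(\log k)$ steps. So every outer point is a forward image of a gate, and there are at most $k^C$ outer points and gates.

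Every inner point $z$ belongs to $F^{-i}(y)$ for a unique gate $y$ and a unique $i\ge0$. We call $i$ the \emph{rank} of $z$, and we give rank $0$ to outer points. Let $A_N(x)$ be the set of points of $A(x)$ of rank at most $N$.

For a gate $y$, let $w_y(u)=y(u)/\la(u)$. The point $y(u)$ is never on the critical orbit of $g_u$. So $w_y(u)$ is different from $0$ and from $F_u(0)/\la(u)=\gamma(\cR u)=c_0+O(1/k)$, for all $u\in\cU_1$. The function $w_y/(\gamma\circ\cR)$ thus omits $0$ and $1$, and its value at $u_*$ lies in a fixed compact subset of $\C\setminus\{0,1\}$. The Schwarz--Pick lemma gives
\begin{equation}\label{gate}
|w_y(u)-w_y(u_*)|\preceq1/k,\quad\text{and so}\quad5\le|w_y(u)|\le41,\qquad u\in\cU_2 .
\end{equation}

If $z\in F^{-i}(y)$, then $z=\la\,\vartheta_z(w_y(u_*))$ for a branch $\vartheta_z$ of $g^{-i}$ on the disk $\D(w_y(u_*),2)$. This disk misses $\D_3$. So $\vartheta_z$ continues to a branch $\vartheta_{z,u'}$ of $g_{u'}^{-i}$, holomorphic in $u'\in\cU_1$. For $(u,u')\in\cU_2\times\cU_1$ define
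\[
\pi_z(u,u')=\begin{cases}\pi_z(u)&\text{if $z$ is outer,}\\ \pi_y(u)\,\big|\vartheta_{z,u'}'(w_y(u))\big|^t&\text{if $z$ is inner, with gate $y$.}\end{cases}
\]
Each of these weights is the $t$-th power of the modulus of a zero-free holomorphic function of $(u,u')$. By \eqref{central} and Proposition \ref{ren}(c),
\begin{equation}\label{diag}
\pi_z(u)=\pi_z(u,\cR u).
\end{equation}
The purpose of the second variable is to let the deeper levels vary independently of the top level.

\begin{prop}\label{deep}
\begin{enumerate}
\item[(a)] There is $C_0$ such that, for $x\in T^+$, $(u,u')\in\cU_2\times\cU_1$ and $N\ge0$,
\[
\sum_{z\in A_N(x)\setminus E(x)}\pi_z(u,u')\le k^{C_0}\big(s^{t/2}+s^tZ^N_t(u')\big).
\]
\item[(b)] $H\one\ge k^{-C}s^tZ_t(u_*)$ on $T\cap V$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z\in F^{-j}(\zeta)$ be outer or a gate. By \eqref{gate}, Proposition \ref{ren}(d) applies along the $F_u$-orbit from $z(u)$ to $\zeta(u)$. As $j=O(\log k)$, the chain rule gives
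\begin{equation}\label{chain}
k^{-C}\le\frac{\pi_z(u)}{\pi_\zeta(u)}\,\Big|\frac{\zeta(u)}{z(u)}\Big|^t\le k^C .
\end{equation}
If $j\ge1$, then $|z(u)|\preceq(s|\zeta(u)|)^{1/2}$. If $z$ is a gate, then $|z(u)|\asymp s$. By \eqref{gate}, the inner points of rank at most $N$ with a given gate $y$ have total weight $\asymp\pi_y(u)Z^N_t(u')$. Since $|\zeta(u)|<1$, the points of $A_N(x)\setminus E(x)$ attached to $\zeta$ therefore have total weight at most
\[
k^C\,\pi_\zeta(u)\,|\zeta(u)|^{-t}\big(s^{t/2}+s^tZ^N_t(u')\big).
\]
Summing over $\zeta$ with Lemma \ref{shallow} proves (a).

For (b), fix a point of $\D_{r/2}$ which is mapped to $0$ by a positive iterate of $P$. Under $g$ it returns to $V$ in bounded time, which is less than $p$. So some $\varphi\in\Phi$ has $|\varphi'|\succeq1$ on $V$. Take $\zeta=\varphi(x)$ and a single gate $y$. Then $\pi_y\ge k^{-C}s^t$ by \eqref{chain}, and the inner points with gate $y$ have total weight $\asymp\pi_yZ_t(u_*)$.
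\end{proof}

For $u\in\cU_2$, let $L_{u,N}\psi(x)=\sum_{z\in A_N(x)}\pi_z(u)\psi(z)$.

\begin{lem}\label{compare}
We have $G\preceq Z_t(u_*)$. There is a constant $C_*\ge1$ such that
\[
Z^{N+1}_t(u)\le C_*\Big\|\sum_{n\ge0}L_{u,N}^n\one\Big\|,\qquad u\in\cU_2,\ N\ge0 .
\]
\end{lem}

\begin{proof}
Follow the orbit of a point of $T\cap V$ through its visits to $V^+$. Group each maximal run of central returns with the non-central return that follows it. This decomposes the orbit uniquely into steps $z\mapsto x$ with $z\in A(x)$.

It follows that $\sum_nL^n\one(20)\le Z_t(u_*)$. The $P$-preimages of $20$ accumulate at $0$, so some $x_0\in T\cap\D_r$ reaches $20$ in bounded time. Hence $\sum_nL^n\one(x_0)\preceq Z_t(u_*)$, and \eqref{harnack} gives the first claim.

An orbit of length at most $N+1$ involves only steps of rank at most $N$, because $p\ge2$. Before its first visit to $V^+$, the orbit of a point $z\in T$ avoids $\D_r$. So the corresponding part of the orbit of $z(u)$ avoids $\D_{r/2}$. By Lemma \ref{avoid}, these initial parts contribute a bounded factor.
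\end{proof}

\section{The fixed point at its critical exponent}\label{s5}

We shall use the following remark three times. Let $M,M'$ be operators with nonnegative kernels on $T^+$. If $\|\sum_nM^n\one\|\le Q$ and $\|M'-M\|\le1/(2Q)$, then
\begin{equation}\label{neumann}
\Big\|\sum_{n\ge0}M'^{\,n}\one\Big\|\le2Q .
\end{equation}
Indeed, the kernel of $M'$ is at most that of $M+|M'-M|$, and one expands in powers of $|M'-M|$.

\begin{lem}\label{dich}
If $G_0\le k^{-C_0-1}s^{-t/2}$, then $Z_t(u_*)\le s^{-t/2}$. In general, if $Z_t(u_*)$ is finite, then $Z_t(u_*)\le k^Cs^{-t/2}$.
\end{lem}

\begin{proof}
Assume that $G_0\le k^{-C_0-1}s^{-t/2}$, so that $2C_*G_0\le s^{-t/2}$. We show by induction that $Z_t^N(u_*)\le2C_*G_0$. This is clear for $N=0$. If it holds for $N$, then Proposition \ref{deep}(a) gives
\[
\|L_{u_*,N}-B\|\le2k^{C_0}s^{t/2}\le\frac1{2G_0}.
\]
By \eqref{neumann} and Lemma \ref{compare}, it holds for $N+1$.

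Now assume that $G_0>k^{-C_0-1}s^{-t/2}$ and that $Z_t(u_*)$ is finite. Then $G$ is finite by Lemma \ref{compare}. By \eqref{harnack}, and since $\|B\|\preceq1$ by Lemma \ref{shallow}, we have $\sum_nB^n\one\succeq G_0$ on $T\cap V$. By Proposition \ref{deep}(b), the operator $M=(\sum_nB^n)H$ satisfies
\[
M\one\ge k^{-C}s^tZ_t(u_*)\,G_0\quad\text{on }T\cap V .
\]
On the other hand $\sum_nM^n\one\le\sum_n(B+H)^n\one\le G<\infty$. So the right-hand side of the displayed inequality is less than $1$. The lower bound on $G_0$ now gives the claim.
\end{proof}

\begin{prop}\label{fixed}
Let $\delta_*=\delta(g_{u_*})$. There is $t_2<2$, independent of $k$, such that $t_1<\delta_*\le t_2$. For $t=\delta_*$ we have
\[
G\preceq Z_{\delta_*}(u_*)\le k^Cs^{-\delta_*/2}.
\]
\end{prop}

\begin{proof}
As $k\to\infty$, the map $g_{u_*}$ converges to $P$. Since $t_1<\Hyp(P)$, Theorem \ref{AL} and (F1) give $\delta_*>t_1$.

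Write $B_t$ to show the dependence of $B$ on $t$. For $t=2$ we have $G_0\preceq1$, by \eqref{Z2} and Lemma \ref{compare}. By Lemma \ref{shallow} with $t=t_1$, the numbers $b=|(g^{n(\zeta)})'(\zeta)|^{-1}$, $\zeta\in E(x)$, satisfy $\sum b^{t_1}\preceq1$. In particular they are bounded. For $(t_1+2)/2\le t\le2$ we therefore have $|b^t-b^2|\preceq(2-t)b^{t_1}$, and so $\|B_t-B_2\|\preceq2-t$. By \eqref{neumann}, there is $t_2\in(t_1,2)$, independent of $k$, such that $G_0\preceq1$ for $t=t_2$. The first part of Lemma \ref{dich} shows that $\delta_*\le t_2$.

The second part of Lemma \ref{dich} applies to every $t\in(\delta_*,2]$. Let $t$ decrease to $\delta_*$, and use Fatou's lemma and Lemma \ref{compare}.
\end{proof}

\section{From the fixed point to the polynomial}\label{s6}

\begin{lem}\label{cauchy}
Let $h_j$ be zero-free holomorphic functions on $\D_\rho$, where $\rho\ge4$, and suppose that $\sum_j|h_j|^t\le Q$ on $\D_\rho$. Then
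\[
\sum_j\big|\,|h_j(1)|^t-|h_j(0)|^t\big|\le4Q/\rho .
\]
\end{lem}

\begin{proof}
Choose holomorphic branches of $h_j^t$. By Cauchy's formula, $|h_j^t(1)-h_j^t(0)|$ is at most $(\rho/2-1)^{-1}$ times the mean of $|h_j|^t$ over $\partial\D_{\rho/2}$. Now sum over $j$.
\end{proof}

Fix $\theta$ with $t_2/2<\theta<1$, and let
\[
\cU_3=\{u:\|u-u_*\|<s^\theta\}\subset\cU_2 .
\]
Since $\|u_*\|\preceq s$, this ball contains $u=0$. By Proposition \ref{ren}(e), $\cR$ maps it into itself, and $\cR^nu\to u_*$ for every $u\in\cU_3$.

\begin{thm}\label{ball}
For every $u\in\cU_3$ we have $\delta(g_u)=\delta_*$ and $Z_{\delta_*}(u)<\infty$.
\end{thm}

\begin{proof}
Let $t=\delta_*$. We prove by induction on $N$ that
\begin{equation}\label{ind}
Z^N_t(u)\le s^{-t}\quad\text{for all }u\in\cU_3 .
\end{equation}
This is clear for $N=0$. Assume that it holds for $N$. Lemma \ref{shallow} and Proposition \ref{deep}(a) then give
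\begin{equation}\label{product}
\sum_{z\in A_N(x)}\pi_z(u,u')\le k^C,\qquad x\in T^+,\ (u,u')\in\cU_2\times\cU_3,
\end{equation}
with $C$ independent of $N$.

Fix $u\in\cU_3$ and consider the complex line
\[
\xi\longmapsto\big(u_*+\xi(u-u_*),\ u_*+\xi(\cR u-u_*)\big).
\]
We have $\|u-u_*\|<s^\theta$ and $\|\cR u-u_*\|\preceq ks^{1+\theta}$. As $\theta<1$, the line stays in $\cU_2\times\cU_3$ for $|\xi|<k^{-2}s^{-\theta}$. By \eqref{diag}, the weights at $\xi=0$ and at $\xi=1$ are $\pi_z(u_*)$ and $\pi_z(u)$. So \eqref{product} and Lemma \ref{cauchy} give
\[
\|L_{u,N}-L_{u_*,N}\|\le k^Cs^\theta .
\]
By Proposition \ref{fixed},
\[
G\,\|L_{u,N}-L_{u_*,N}\|\le k^Cs^{\theta-t_2/2}\le\tfrac12 .
\]
The kernel of $L_{u_*,N}$ is at most that of $L$. Hence \eqref{neumann} and Lemma \ref{compare} yield
\[
Z^{N+1}_t(u)\le2C_*G\le k^Cs^{-t/2}\le s^{-t}.
\]
The required size of $k$ does not depend on $N$ or $u$. This proves \eqref{ind}.

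Thus $Z_{\delta_*}(u)$ is finite, and $\delta(g_u)\le\delta_*$. Conversely, Theorem \ref{AL} and (F1) give
\[
\delta(g_u)=\Hyp(g_u)\ge\liminf_{n\to\infty}\Hyp(g_{\cR^nu})\ge\Hyp(g_{u_*})=\delta_* . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(z)=z^2+\gamma(0)$. All $f$-preimages of $20$ lie in the domain of $g_0$, so $\Xi_t(f,20)=Z_t(0)$. By Theorem \ref{ball} and Proposition \ref{fixed}, $f$ is of convergence type and $\delta(f)=\delta_*<2$. By Proposition \ref{ren}, $f$ is a Feigenbaum polynomial with stationary combinatorics, $\gamma(0)\to c_0$ as $k\to\infty$, and $\gamma(0)$ is real if $c_0=-2$.
\end{proof}

\section{Hausdorff dimension and conformal measures}\label{s7}

To pass from the critical exponent to the Hausdorff dimension we need the Julia sets to have zero area. Results of this kind for high combinatorics go back to Yarrington \cite{Ya95}. In our setting there is a short proof.

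\begin{lem}\label{area}
$J(g_u)$ has zero area for every $u\in\cU_1$.
\end{lem}

\begin{proof}
The maps $g_u$ are quasiconformally conjugate, so it suffices to consider $g=g_{u_*}$. Take $t=2$. Then $\sum_nL^n\one\preceq1$ on $V$, by \eqref{Z2}, Lemma \ref{compare} and \eqref{harnack}.

Let $w\in\D_r$. A backward orbit of $\la w$ begins with some steps of $F^{-1}$, and $F^{-j}(\la w)=\la g^{-j}(w)$. It continues with steps of $L$, and it ends with a part outside $V$. By Lemma \ref{avoid}, it follows that $\Xi_2(g,\la w)\le C\,\Xi_2(g,w)$. Fixing $x_0\in T\cap\D_r$, we get
\[
\Xi_2(g,\la^nx_0)\le C^n\,\Xi_2(g,x_0)<\infty .
\]

By Proposition \ref{ren}(b) and (c), the critical orbit is in $\la^n\D_{r_0}$ only at times divisible by $p^{n+1}$. Moreover, every pullback of $\la^n\D_{r_0}$ of positive length which contains $0$ lies in $\la^nW\subset\la^n\D_r$. So the pullback of $\la^n\D_{r_0}$ along an orbit that enters $\la^n\D_r$ for the first time is univalent. By Koebe's theorem, the points whose orbit meets $\la^n\D_r$ form a set of area
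\[
\preceq|\la|^{2n}\,\Xi_2(g,\la^nx_0)\le(Cs^2)^n\,\Xi_2(g,x_0).
\]
This tends to $0$ as $n\to\infty$. By (F3) and the minimality of $\cO$, the orbit of almost every point of $J(g)$ accumulates at $0$. Hence $J(g)$ has zero area.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
By Lemma \ref{area} and Theorems \ref{AL} and \ref{ball}, we have $\HD J(g_u)=\delta_*$ for all $u\in\cU_3$. Taking $u=0$, $u=\cR^n0$ and $u=u_*$ gives the stated equalities, with $f_*=g_{u_*}$.

The quasiconformal conjugacy between $f$ and $f_*$ is a hybrid equivalence, because the filled Julia set of $f$ equals $J(f)$ and has zero area. If $\tilde f$ is hybrid equivalent to $f$, then (F1) and (F2) give
\[
\HD J(\tilde f)\ge\Hyp(\tilde f)\ge\liminf_{n\to\infty}\Hyp(R^n\tilde f)\ge\delta_* . \qedhere
\]
\end{proof}

Recall that $z\in J(f)$ belongs to the \emph{radial Julia set} if there is $\varrho>0$ such that, for infinitely many $n$, the disk $\D(f^n(z),\varrho)$ pulls back univalently along the orbit of $z$. The passage from convergence to non-recurrence is known \cite{AL08}. We include the argument, since it also gives the statement about this set.

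\begin{proof}[Proof of Theorem \ref{meas}]
Let $\nu$ be a $t$-conformal measure of $f$. By Theorem \ref{AL} we have $t\ge\delta(f)$. By Theorem \ref{main}, $\Xi_t(f,w)$ is then finite for all $w\notin\cO$.

Fix $\varrho>0$ and cover $J(f)$ by finitely many disks $\D(w_i,\varrho/4)$ with $w_i\notin\cO$. Consider the images of $\D(w_i,\varrho/4)$ under those inverse branches of iterates which are univalent on $\D(w_i,\varrho/2)$. By Koebe's theorem and conformality, the sum of their $\nu$-measures is at most a constant times $\sum_i\Xi_t(f,w_i)<\infty$. A point which is radial with radius $\varrho$ lies in infinitely many of them. By the Borel--Cantelli lemma, the radial Julia set is $\nu$-null.

A point of $J(f)$ whose orbit does not converge to $\cO$ is radial. So $\nu$-almost every orbit converges to $\cO$. Finally, let $U$ be a disk centered in $J(f)$ whose closure misses $\cO$. Then $\nu(U)>0$, while almost every orbit visits $U$ only finitely many times. Hence $\nu$ is not recurrent.
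\end{proof}

\end{document}
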